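\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\ord}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Uniform asymptotics of resonance widths]{Uniform asymptotics of semiclassical resonance widths through a crossing energy-level}
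\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a one-dimensional $2\times2$ semiclassical Schr\"odinger system whose potentials cross with contact order $n$ at a common turning point. Assal, Fujii\'e and Higuchi computed the resonance widths within $\ord(h^{2/(2n+1)})$ of the crossing level. We obtain a single formula, in terms of generalized Airy functions, on an $h$-independent interval around this level. Its remainder carries the same exponential factor as the main term, so it also gives an equivalent of the exponentially small widths below the crossing. At the crossing level it yields the optimal error and the second term. The interaction may vanish to any order. We also show that some widths are exactly zero for a sequence of values of $h$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the resonances, as $h\to0^+$, of the two-channel operator
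\begin{equation}\label{P}
P=\begin{pmatrix}P_1&hU\\ hU^*&P_2\end{pmatrix},\qquad P_j=(hD_x)^2+V_j(x),\qquad U=r_0(x)+ir_1(x)hD_x,
\end{equation}
on $L^2(\R;\C^2)$, where $D_x=-i\,d/dx$ and $V_1,V_2,r_0,r_1$ are real. It models the predissociation of a diatomic molecule, and the imaginary part (width) of a resonance measures its rate of decay.

We suppose that, at energy $0$, the potential $V_1$ forms a well and $V_2$ is non-trapping. Both vanish at $x=0$ with positive slopes, and their contact order there is $n\ge1$. The trajectories $\{\xi^2+V_j(x)=E\}$ are then disjoint for $E<0$, tangent at the origin for $E=0$, and meet at two points for $E>0$.

These three regimes have so far been studied separately. For disjoint trajectories, exponential bounds on the widths go back to \cite{Ma,Na}, and exact asymptotics for particular models were obtained in \cite{Ba,GM}. At a fixed energy above a crossing the widths are polynomial in $h$ \cite{FMW3,AFH1,Lo}. For a transversal crossing with slopes of opposite signs, \cite{FMW1,FMW2} treat the energies $E=\ord(h^{2/3})$, and \cite{As} the energies at a fixed distance below the crossing. For transversal crossings, a uniform Airy approximation is familiar at a formal level in molecular physics \cite{Ch}.

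The closest work is that of Assal, Fujii\'e and Higuchi \cite{AFH2}, whose hypotheses we adopt. For $E=\ord(h^{2/(2n+1)})$ they find the term of order $h^{(2n+3)/(2n+1)}$ in the width, with an error $\ord(h^{(2n+4-\epsilon)/(2n+1)})$, where $\epsilon>0$ if $n\ge2$. Higuchi, Louatron and Taira \cite{HLT} later computed the transfer matrix at a crossing point of general pseudodifferential systems, at a fixed energy and with polynomial errors.

Theorem \ref{main} below covers a fixed interval $|E|\le\delta$. It therefore includes the intermediate energies $h^{2/(2n+1)}\ll|E|\ll1$ and the exponentially small widths. In the range of \cite{AFH2} it removes the loss $\epsilon$ and identifies the next term. Theorem \ref{deg} deals with interactions vanishing to high order. Theorem \ref{emb} shows that sign changes of the leading coefficient produce embedded eigenvalues.

All these results follow from a connection formula, Theorem \ref{conn}. Calculations modulo $\ord(h^\infty)$ cannot detect the widths below the crossing, so we prove it with errors $\ord(e^{-c/h})$. We first reduce $P$, in the momentum variable, to a $2\times2$ system of first order. This is an analytic counterpart of the normal form in \cite{HLT} and is in the spirit of the preparation theorem of \cite{SKK}. We obtain it directly, by a contraction among polynomials of degree $\ord(1/h)$. We then solve the reduced system along complex paths through the crossing points, as in adiabatic theory \cite{JKP}, with estimates that remain uniform when these points coalesce. Unitarity converts the transition amplitude into the width.

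Section \ref{S2} contains the statements. The connection formula is proved in Section \ref{S3} and applied to resonances in Section \ref{S4}. Section \ref{S5} specializes the result to smaller energy ranges. Appendix \ref{AppA} concerns the generalized Airy functions, and Appendix \ref{AppB} the solutions away from the crossing.

\section{Assumptions and results}\label{S2}

\begin{assumption}\label{A1}
For some $\delta_0>0$, the functions $V_1,V_2,r_0,r_1$ are holomorphic and bounded in $\Sigma=\{|\im x|<\delta_0\langle\re x\rangle\}$, and they are real on $\R$. Each $V_j$ has non-zero limits as $\re x\to\pm\infty$ in $\Sigma$.
\end{assumption}

\begin{assumption}\label{A2}
For some $b_0<0$, the analytic functions $V_1(x)/(x(x-b_0))$ and $V_2(x)/x$ are positive on $\R$. Moreover $V_2<V_1$ on $(-\infty,0)$.
\end{assumption}

Both assumptions are in force throughout. Fix a small $\theta>0$. As usual, a number $z$ near $0$ is a \emph{resonance} if $(P-z)w=0$ has a solution $w\neq0$ with $w(e^{i\theta}\,\cdot)\in L^2(\R)$. Let $\cA(E)$ be the area enclosed by the curve $\xi^2+V_1(x)=E$. It is holomorphic near $0$, and $\cA'(0)>0$. The Bohr--Sommerfeld points are
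\[
\mathfrak B_h(\delta)=\{E\in[-\delta,\delta]:\ \cos(\cA(E)/2h)=0\}.
\]
We write $f^{[l]}=f^{(l)}(0)/l!$. Let $n$ be the order of the zero of $V_1-V_2$ at $0$, and put
\[
v_0=\sqrt{V_1'(0)V_2'(0)},\qquad q=|(V_1-V_2)^{[n]}|\,v_0^{-n-1}.
\]

Near the origin the trajectories are the graphs $x=X_j(\xi,z):=V_j^{-1}(z-\xi^2)$. Define
\begin{equation}\label{Theta}
\Theta(\xi,z)=\int_0^\xi(X_2-X_1)(\tau,z)\,d\tau,\qquad
g(\xi,z)=\frac{r_0(X_1)-i\xi r_1(X_1)}{\sqrt{V_1'(X_1)V_2'(X_2)}}.
\end{equation}
By Assumption \ref{A2}, we have $\partial_\xi\Theta=(\xi^2-z)^nQ(\xi^2-z)$, with $Q$ real-analytic and $Q(0)=q$. We set $S(E)=0$ for $E\ge0$, and
\[
S(E)=\im\Theta(i\sqrt{|E|},E)=\int_{X_1(0,E)}^0\sqrt{V_1-E}\,dx-\int_{X_2(0,E)}^0\sqrt{V_2-E}\,dx\quad\text{for }E<0.
\]
Thus $S(E)\asymp|E|^{n+1/2}$ for small $E<0$.

Lemma \ref{nf} provides a coordinate $\eta=\eta(\xi,z)$ and an explicit function $\Lambda(z)$ such that $\Theta=\int_0^\eta(\tau^2-\Lambda)^nd\tau$. Division with remainder then defines real-analytic functions $a_j(z)$ by
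\begin{equation}\label{aj}
g\,\frac{d\xi}{d\eta}\equiv\sum_{j=0}^{2n-1}a_j(z)(i\eta)^j\quad\bmod\ (\eta^2-\Lambda(z))^n .
\end{equation}
Put $\chi=\pi/(2n+1)$ and
\[
A_{n,j}(y)=\frac1{2\pi}\int_{-\infty e^{-i\chi/2}}^{\infty e^{i\chi/2}}(i\eta)^j\exp\Big(i\int_0^\eta(y+\tau^2)^nd\tau\Big)d\eta .
\]
These functions are entire, and real on $\R$. The function $A_{n,0}$ is the generalized Airy function of \cite{AFH2}, while $A_{1,0}=\Ai$ and $A_{1,1}=\Ai'$. Our main term is
\begin{equation}\label{K}
\cK(E,h)=\cK[g](E,h)=2\pi\sum_{j=0}^{2n-1}a_j(E)\,h^{\frac{j+1}{2n+1}}A_{n,j}\big(-\Lambda(E)h^{-\frac2{2n+1}}\big).
\end{equation}

Let $k$ be the largest integer $\le n-1$ such that $r_0,r_1=\ord(x^k)$. The sizes involved are
\begin{gather*}
\mu=\big(|E|+h^{\frac2{2n+1}}\big)^{1/2},\qquad \ve=h^{\frac1{n+1}}\mu^{-\frac n{n+1}},\qquad \beta=\ve(\mu\ve)^ke^{-S(E)/h},\\
\omega=\ve^2\quad(n\ge2),\qquad\omega=\ve^2\big(1+\log(\mu/\ve)\big)\quad(n=1).
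\end{gather*}
One has $\omega=\ord(h^{2/(2n+1)})$ uniformly in $E$.

\begin{theorem}\label{main}
There is $\delta>0$ with the following property. For every $L>0$ and all small $h$, there is an injective map $z_h$ from $\mathfrak B_h(2\delta)$ to the set of resonances, whose range contains every resonance in $[-\delta,\delta]+i[-Lh,Lh]$. Uniformly for $E\in\mathfrak B_h(2\delta)$, one has $\cK=\ord(\beta)$ and
\begin{gather}
|z_h(E)-E|=\ord(h\omega),\label{loc}\\
\im z_h(E)=-\frac h{2\cA'(E)}\Big(\cK(E,h)+\ord(\omega\beta)\Big)^2.\label{width}
\end{gather}
\end{theorem}

We make this explicit at and below the crossing level. Put $\nu=q^{-1/(2n+1)}$ and
\[
\kappa_j(\lambda)=(-1)^j\,2\pi v_0^{-1}\nu^{j+1}\,r_j(0)\,A_{n,j}(-\lambda/\nu^2),\qquad j=0,1.
\]

\begin{corollary}\label{cor1}
If $E\in\mathfrak B_h(2\delta)$ and $\lambda=Eh^{-2/(2n+1)}$ stays bounded, then
\[
\im z_h(E)=-\frac{h^{\frac{2n+3}{2n+1}}}{2\cA'(E)}\Big(\kappa_0(\lambda)+h^{\frac1{2n+1}}\kappa_1(\lambda)+\ord(h^{\frac2{2n+1}})\Big)^2 .
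\]
\end{corollary}

\begin{remark}
The one-term formula of \cite[Theorem 1]{AFH2} therefore holds with $\epsilon=0$. Since $A_{n,0}(0)A_{n,1}(0)\ne0$ by \eqref{A0}, its error $\ord(h^{(2n+4)/(2n+1)})$ cannot be improved when $r_0(0)r_1(0)\neq0$. The arXiv version of \cite{AFH2} has $\cA'$ where we have $2\cA'$, which appears to be a misprint. The factor comes from \eqref{half} below.
\end{remark}

\begin{corollary}\label{cor2}
Suppose that $r_0$ and $r_1$ are not both $\ord(x^n)$, and let $\delta$ be small. Uniformly for $E=-m^2\in\mathfrak B_h(2\delta)$ with $m\ge h^{1/(2n+1)}$,
\[
\im z_h(E)=-\frac{C_{n,k}^2\,\big(r_0^{[k]}+mr_1^{[k]}\big)^2}{2\cA'(E)\,m^2}\;h\,(mh)^{\frac{2k+2}{n+1}}e^{-2S(E)/h}\Big(1+\ord\big((h/m^{2n+1})^{\frac1{n+1}}\big)\Big),
\]
where
\[
C_{n,k}=\frac1{(n+1)v_0^{k+1}}\,\Gamma\Big(\frac{k+1}{n+1}\Big)\sin\Big(\frac{(k+1)\pi}{n+1}\Big)\Big(\frac{2n+2}q\Big)^{\frac{k+1}{n+1}}>0 .
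\]
\end{corollary}

For $n=1$ the prefactor agrees with the one found by Ashida \cite{As} for slopes of opposite signs, where the exponent is different.

If $r_0,r_1=\ord(x^n)$, then $\cK=0$ and \eqref{width} is only an upper bound. The next theorem covers this case. The definition \eqref{aj}--\eqref{K} of $\cK[g]$ makes sense for any holomorphic $g$.

\begin{theorem}\label{deg}
Let $r_0,r_1=\ord(x^n)$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $\im z_h(E)=\ord(h^\infty e^{-2S(E)/h})$ uniformly on $\mathfrak B_h(2\delta)$.
\item[(ii)] There are an integer $p\ge1$ and a holomorphic function $g^{(p)}(\xi,z)$, which vanishes on $\{\xi^2=z\}$ to an exact order $k\le n-1$, such that
\[
\im z_h(E)=-\frac{h^{1+2p}}{2\cA'(E)}\Big(\big|\cK[g^{(p)}](E,h)\big|+\ord(\omega\beta)\Big)^2
\]
uniformly on $\mathfrak B_h(2\delta)$, where $\beta$ is defined with this $k$. On compact subsets of $[-\delta,0)$ avoiding a certain finite set, $|\cK[g^{(p)}]|\asymp\beta$.
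\end{enumerate}
\end{theorem}

Above the crossing, no analogue of the lower bound in Corollary \ref{cor2} can hold.

\begin{theorem}\label{emb}
Let $\lambda_1<\lambda_2$ satisfy $\kappa_0(\lambda_1)\kappa_0(\lambda_2)<0$. There is a sequence $h_N\sim\cA(0)/(2\pi N)$, $N\to\infty$, such that for $h=h_N$ the operator $P$ has an embedded eigenvalue in $[\lambda_1h^{2/(2n+1)},\lambda_2h^{2/(2n+1)}]$.
\end{theorem}

Such pairs $\lambda_1,\lambda_2$ exist whenever $r_0(0)\ne0$, because $A_{n,0}(y)$ oscillates as $y\to-\infty$ \cite[Appendix A]{AFH2}.

\begin{remark}
We do not obtain a complete expansion of the widths in $h$, and we do not treat slopes of opposite signs.
\end{remark}

We now state the connection formula. Solutions of $(P-z)w=0$ are identified with their Cauchy data $Y=(w,hw')$. Let $\cL(z)$ be the space of solutions that are square integrable on $e^{i\theta}\R_-$, and $\cD(z)$ the space of those that are square integrable on $e^{i\theta}\R_+$. With $(e_1,e_2)$ the canonical basis of $\C^2$, put, for small $x<0$,
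\[
\xi_j=\sqrt{z-V_j(x)},\qquad\phi_j=\int_{X_j(0,z)}^x\xi_j\,dx,\qquad F_j^\pm=\xi_j^{-1/2}e^{\pm i(\phi_j/h+\pi/4)}(e_j,\pm i\xi_je_j).
\]
The sign $+$ corresponds to waves moving towards the crossing point.

\begin{theorem}\label{conn}
There are $x_0<0$ and $\delta>0$ such that the following holds for every $L>0$, uniformly for $|E|\le2\delta$ and $z$ in the disc $D_E=\{|z-E|\le Lh\}$. There are a basis of solutions $w_j^\pm$, $j=1,2$, with data $F_j^\pm+\ord(h)$ at $x_0$, and a $2\times2$ matrix $T(z)$, all holomorphic in $z$, such that for $w=\sum_{j,\pm}\alpha_j^\pm w_j^\pm$:
\begin{enumerate}
\item[(i)] $w\in\cL$ if and only if $\alpha_2^+=0$ and $\alpha_1^+=-e^{i\cA(z)/h}\alpha_1^-$;
\item[(ii)] $w\in\cD$ if and only if $\alpha^-=T\alpha^+$.
\end{enumerate}
The matrix $T$ is symmetric, it is unitary for real $z$, and
\begin{equation}\label{Test}
T_{jj}(z)=1+\ord(\omega),\qquad T_{21}(z)=\ord(\beta),\qquad T_{21}(E)=-i\cK(E,h)+\ord(\omega\beta).
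\end{equation}
\end{theorem}

\section{Proof of the connection formula}\label{S3}

The constant $\delta$ is chosen last. Constants $c>0$ in exponents do not depend on $L$, and they remain valid when $\delta$ decreases. We may thus assume that $e^{-c/h}=\ord(h^\infty\beta)$ for each of the finitely many $c$ that occur. We also assume $\mu\le1$. The definitions give
\begin{equation}\label{sizes}
h=\ve(\mu\ve)^n,\quad \ve\le\mu\asymp\ve+\sqrt{|E|},\quad h\le\ve^2\le\omega\le\ve,\quad\beta\le\ve,\quad h\ve e^{-S/h}\le\omega\beta .
\end{equation}

\subsection{Reduction to a first order system}

\begin{proposition}\label{red}
For small $\rho>0$ there is a $2\times2$ matrix $M(\xi;z,h)$, polynomial in $\xi$ and holomorphic in $|z|<\rho^2$, with the following properties.
\begin{enumerate}
\item[(a)] $M\sim\sum_{l\ge0}h^lM^{(l)}(\xi,z)$ locally uniformly in $|\xi|<\rho/2$. Here $M^{(0)}=\diag(X_1,X_2)$,
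\[
M^{(1)}_{jj}=-\frac i2\partial_\xi\log V_j'(X_j),\qquad M^{(1)}_{21}\equiv-\frac{r_0(X_1)-i\xi r_1(X_1)}{V_2'(X_2)}\quad\bmod\ (\xi^2-z)^n.
\]
\item[(b)] Let $ihv'=Mv$, and let $\gamma$ be a fixed path in $|\xi|\le\rho/2$. For $|x|\le\rho$,
\[
\Big|(P-z)\int_\gamma e^{ix\xi/h}v(\xi)\,d\xi\Big|\le C\,2^{-\rho^2/h}\sup_\gamma|e^{ix\xi/h}v|+C\sup_{\partial\gamma}|e^{ix\xi/h}v| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $P=(hD_x)^2+V+hB_0+hB_1hD_x$, where
\[
V=\diag(V_1,V_2),\qquad B_0=\begin{pmatrix}0&r_0\\ r_0-hr_1'&0\end{pmatrix},\qquad B_1=\begin{pmatrix}0&ir_1\\-ir_1&0\end{pmatrix}.
\]
Let $N=\lfloor\rho^2/h\rfloor$. We work with matrix polynomials $F=\sum_{l\le N}F_l\xi^l$, normed by $\|F\|=\sum|F_l|\rho^l$. Let $\Pi$ delete the powers above $N$. For $\|M\|\le\rho$, set
\[
\cX F=ihF'+\Pi(FM).
\]
Since $\|hF'\|\le\rho\|F\|$, we have $\|\cX\|\le2\rho$. Moreover
\begin{equation}\label{trunc}
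|(FM-\Pi(FM))(\xi)|\le2^{-N}\rho\|F\|\qquad\text{for }|\xi|\le\rho/2 .
\end{equation}
For $B=V,B_0,B_1$, put $B(\cX)F=\sum_lB^{[l]}\cX^lF$. We require that
\begin{equation}\label{fix}
(\xi^2-z)I+V(\cX)I+hB_0(\cX)I+hB_1(\cX)(\xi I)=0 .
\end{equation}
As $V(0)=0$ and $\cX I=M$, this reads
\[
M=V'(0)^{-1}\Big((z-\xi^2)I-\sum_{l\ge2}V^{[l]}\cX^lI-hB_0(\cX)I-hB_1(\cX)(\xi I)\Big).
\]
On the ball $\|M\|\le\rho$, the map $M\mapsto\cX^l$ has Lipschitz constant at most $l(2\rho)^{l-1}$. The right-hand side therefore has norm $\ord(\rho^2+h)$ and Lipschitz constant $\ord(\rho+h)$. For small $\rho$ it has a unique fixed point, which is holomorphic in $z$.

(b) Put $J[F]=\int_\gamma e^{ix\xi/h}Fv\,d\xi$, and let $\mathsf e$ be the right-hand side in (b). An integration by parts and \eqref{trunc} give $xJ[F]-J[\cX F]=\ord(\mathsf e\|F\|)$. By telescoping, $x^lJ[F]-J[\cX^lF]=\ord(l(2\rho)^{l-1}\mathsf e\|F\|)$. Hence $B(x)J[F]-J[B(\cX)F]=\ord(\mathsf e\|F\|)$. Since $(hD_x)^lJ[I]=J[\xi^lI]$ for $l\le2$, assertion (b) follows from \eqref{fix}.

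(a) For $F=I$ or $\xi I$ and $|\xi|\le\rho/2$, \eqref{trunc} gives the pointwise identity
\begin{equation}\label{powers}
\cX^lF=FM^l+ih\sum_{j<l}(\cX^jF)'M^{l-1-j}+\ord(2^{-N}(2\rho)^l).
\end{equation}
The map $\mathcal V(M)=\sum_lV^{[l]}M^l$ is biholomorphic near the zero matrix. By \eqref{fix},
\begin{gather*}
\mathcal V(M)=(z-\xi^2)I-h\mathcal Q+\ord(h^\infty),\\
\mathcal Q=i\sum_lV^{[l]}\sum_{j<l}(\cX^jI)'M^{l-1-j}+B_0(\cX)I+B_1(\cX)(\xi I).
\end{gather*}
Suppose that $M$ and the functions $(2\rho)^{-l}\cX^lF$ have expansions modulo $\ord(h^s)$, locally uniformly in $\xi$ and uniformly in $l$. This is true for $s=0$. By Cauchy's inequalities, $\mathcal Q$ has such an expansion too. Inverting $\mathcal V$ gives an expansion of $M$ modulo $\ord(h^{s+1})$, and \eqref{powers} then gives one of $(2\rho)^{-l}\cX^lF$. This proves the existence of the full expansion.

The equation $\mathcal V(M^{(0)})=(z-\xi^2)I$ gives $M^{(0)}$. At the next order we find
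\[
\frac{V_a(X_a)-V_a(X_b)}{X_a-X_b}\,M^{(1)}_{ab}=-\frac i2\delta_{ab}V_a''(X_a)\partial_\xi X_a-(B_0+\xi B_1)_{ab}(X_b)\big|_{h=0},
\]
where the quotient means $V_a'(X_a)$ if $a=b$. Since $(\xi^2-z)^n$ divides $X_2-X_1$, the formulas in (a) follow.
\end{proof}

Put $\psi_j=-\int_0^\xi X_j\,d\xi$, so that $\Theta=\psi_1-\psi_2$. Substitute
\[
v_j=V_j'(X_j(0,z))^{-1/2}\exp\Big(-\frac ih\int_0^\xi M_{jj}\,d\xi\Big)c_j .
\]
By (a), this has the form
\begin{equation}\label{gauge}
v=\big(\diag(V_1'(X_1)^{-1/2},V_2'(X_2)^{-1/2})+\ord(h)\big)\diag(e^{i\psi_1/h},e^{i\psi_2/h})\,c .
\end{equation}
The system $ihv'=Mv$ becomes
\begin{equation}\label{model}
c_1'=g_1e^{-i\Theta/h}c_2,\qquad c_2'=g_2e^{i\Theta/h}c_1,\qquad g_1=\ord(1),\quad g_2=ih^p\big(g^{(p)}+\ord(h)\big),
\end{equation}
with $p=0$ and $g^{(0)}\equiv g\bmod(\xi^2-z)^n$. In particular $\cK[g^{(0)}]=\cK[g]$. Both $g_1$ and $g_2$ are holomorphic and have full expansions in $h$.

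If $g^{(p)}$ is divisible by $(\xi^2-z)^n$, say $g^{(p)}=b\,\partial_\xi\Theta$, we can raise $p$. Replace $c_2$ by $c_2-h^{p+1}be^{i\Theta/h}c_1$. This cancels the leading term of $g_2$ and creates diagonal terms of order $h^{p+1}$. We remove those by multiplying each $c_j$ by a factor $1+\ord(h^{p+1})$. The result is again \eqref{gauge}--\eqref{model}, with $p+1$ in place of $p$, on the same domain.

In the rest of this section, $p$ is any value reached by this procedure, and $k\le n-1$ is such that $(\xi^2-z)^k$ divides $g^{(p)}$. We prove \eqref{Test} in the more general form
\begin{equation}\label{Testp}
T_{jj}=1+\ord(\omega),\qquad T_{21}=\ord(h^p\beta),\qquad T_{21}(E)=-ih^p\cK[g^{(p)}]+\ord(h^p\omega\beta).
\end{equation}
None of the exponents $c$ will depend on $p$.

\subsection{The reduced system}

Fix $R>0$, small compared with $\rho$. From now on $\Theta$ stands for $\Theta(\cdot,E)$, and $u=\xi^2-E$. For $z\in D_E$ the change of phase is absorbed in the coefficients, so \eqref{model} reads
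\begin{equation}\label{model2}
c_1'=b_1e^{-i\Theta/h}c_2,\qquad c_2'=b_2e^{i\Theta/h}c_1,\qquad b_2=h^p(u^kb_3+hb_4).
\end{equation}
The $b_j$ are holomorphic and uniformly bounded in $|\xi|<3R$.

Let $\gamma_+$ be the arc $\xi=(E+\sigma e^{i\chi})^{1/2}$, $0\le\sigma\le4R^2$, in the first quadrant. It joins $\sqrt E$, which means $i\sqrt{|E|}$ if $E<0$, to a point $\xi_+$. On this arc
\[
\frac{d\Theta}{d\sigma}=\frac{Q(u)\sigma^ne^{i(n+1)\chi}}{2\xi}.
\]
The argument of this quantity lies in $[\chi/2,(\pi+\chi)/2]$, up to $\ord(R^2)$. Hence
\begin{equation}\label{mono}
\frac d{d\sigma}\im\Theta\ge c\,\sigma^n(|E|+\sigma)^{-1/2}\quad\text{on }\gamma_+ .
\end{equation}
Let $\gamma_-$ and $\xi_-$ be the images of $\gamma_+$ and $\xi_+$ under the reflection $\xi\mapsto-\bar\xi$, which preserves $\im\Theta$. Let $\gamma_E$ be the path from $\xi_-$ to $\xi_+$ made of $\gamma_-$, of $[-\sqrt E,\sqrt E]$ if $E>0$, and of $\gamma_+$.

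We use the following oriented arcs and their reflections:
\begin{enumerate}
\item[(1)] $\gamma_+$, run from $\xi_+$ to $\sqrt E$;
\item[(2)] the segment from $0$ to $\sqrt E$, if $E>0$;
\item[(3)] the segment from $R$ to $\sqrt{\max(E,0)}$.
\end{enumerate}
Along each of them $|e^{i\Theta/h}|$ is non-decreasing, $\arg u$ is constant and $|u|$ decreases. If $s=s(\xi)$ is the length of the part of the arc after $\xi$, then $|u|\ge cs(s+\sqrt{|E|})$. On the arcs (1) and (2) we have $|u|\asymp s(s+\sqrt{|E|})$, and $|e^{i\Theta/h}|=e^{-S/h}$ at the end point.

\begin{lemma}\label{osc}
Let $b$ be holomorphic and bounded in $|\xi|<3R$.
\begin{enumerate}
\item[(a)] If $\xi'$ precedes $\xi$ on one of these arcs, then
\[
\Big|\int_{\xi'}^\xi be^{i\Theta/h}\Big|\le B(\xi)|e^{i\Theta(\xi)/h}|,\qquad B=C\ve\Big(1+\frac s\ve\Big)^{-n}\Big(1+\frac s\mu\Big)^{-n},
\]
and $\int B\,ds=\ord(\omega)$.
\item[(b)] On the arcs (1) and (2), for $0\le j\le n-1$, the integral of $u^jbe^{i\Theta/h}$ from any point to the end point is $\ord(\ve(\mu\ve)^je^{-S/h})$.
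\end{enumerate}
\end{lemma}

\begin{proof}
Write $u^jb\,e^{i\Theta/h}d\xi=-ih\,u^{j-n}(b/Q)\,d(e^{i\Theta/h})$ and integrate by parts. By the monotonicity properties, the total variation of $u^{j-n}b/Q$ up to $\xi$ is $\ord(|u(\xi)|^{j-n})$. Therefore
\[
\Big|\int_{\xi'}^\xi u^jbe^{i\Theta/h}\Big|\le Ch|u(\xi)|^{j-n}|e^{i\Theta(\xi)/h}| .
\]
We use this where $s\ge\ve$, since there $|u|\ge cs(s+\mu)$. Where $s\le\ve$ we bound the integrand by its supremum, and on (1) and (2) we have $|u|\le C\mu\ve$ there. Both bounds now follow from $h=\ve(\mu\ve)^n$. The estimate of $\int B\,ds$ is elementary.
\end{proof}

\begin{lemma}\label{volt}
Let $\Gamma$ be an arc from $\xi'$ to $\xi''$ on which $b_2$ satisfies the inequality of Lemma \ref{osc}(a), with some function $B$ for which $\omega_\Gamma=\int_\Gamma B\,|d\xi|$ is small. The solution of \eqref{model2} with $c(\xi')=e_1$ satisfies $c_1=1+\ord(\omega_\Gamma)$ and $|c_2|\le2B|e^{i\Theta/h}|$ on $\Gamma$. Moreover
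\[
\Big|c_2(\xi'')-\int_\Gamma b_2e^{i\Theta/h}\Big|\le C\omega_\Gamma\sup_{\xi\in\Gamma}\Big|\int_\xi^{\xi''}b_2e^{i\Theta/h}\Big| .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem,
\[
c_2(\xi)=\int_{\xi'}^\xi b_2e^{i\Theta/h}+\int_{\xi'}^\xi c_1'(\tau)\Big(\int_\tau^\xi b_2e^{i\Theta/h}\Big)d\tau .
\]
Put $K=\int_\Gamma|c_1'||d\xi|$. Then $|c_2|\le(1+K)B|e^{i\Theta/h}|$, and the first equation of \eqref{model2} gives $K\le C(1+K)\omega_\Gamma$. Hence $K=\ord(\omega_\Gamma)$, and all the assertions follow.
\end{proof}

Let $c^\pm$ and $\hat c^\pm$ be the solutions of \eqref{model2} with $c^\pm(\xi_\pm)=e_1$ and $\hat c^\pm(\overline{\xi_\pm})=e_2$. Let $v^\pm$ and $\hat v^\pm$ correspond to them by \eqref{gauge}. For a fixed $R_1\in(0,R/2)$ and $\varkappa=\tan(\chi/4)$, set
\[
\Omega_\pm=\{R_1\le\pm\re\xi\le3R/2,\ |\im\xi|\le\varkappa|\re\xi|\}.
\]

\begin{proposition}\label{jost}
\begin{enumerate}
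\item[(a)] On $\Omega_\pm$,
\[
v^\pm=e^{i\psi_1/h}\big(V_1'(X_1)^{-1/2}e_1+\ord(h)\big),\qquad\hat v^\pm=e^{i\psi_2/h}\big(V_2'(X_2)^{-1/2}e_2+\ord(h)\big).
\]
\item[(b)] The matrix $t$ defined by $(v^+,\hat v^+)=(v^-,\hat v^-)\,t$ satisfies \eqref{Testp}, and $t_{12}=\ord(\ve)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Join $\xi_+$ to a point of $\Omega_+$ by following $\gamma_+$ and then descending vertically. On the vertical part $|\arg\Theta'|<\pi/2$, because $n\chi<\pi/2$ and $R$, $\delta/R_1^2$ are small. So $\im\Theta$ decreases along the whole path. Since $|\Theta'|\ge c$ there, an integration by parts allows $B=\ord(h)$ in Lemma \ref{volt}. This gives the formula for $v^+$. The other three follow by reflection, and by exchanging the two indices together with the two half-planes.

(b) On the real arcs, Lemmas \ref{osc} and \ref{volt} also apply with the indices exchanged. The propagator of \eqref{model2} along such an arc therefore has determinant $1$, diagonal entries $1+\ord(\omega)$ and off-diagonal entries $\ord(\ve)$. As $\ve^2\le\omega$, products and inverses of such matrices have the same form. This applies to the propagator from $R$ to $-R$, which equals $t+\ord(h)$ by (a). We obtain the estimates of $t_{11}$, $t_{22}$ and $t_{12}$.

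For $t_{21}$, let $\xi_*=\sqrt E$ if $E\le0$, and $\xi_*=0$ if $E>0$. We claim that
\begin{equation}\label{cstar}
c_1^\pm(\xi_*)=1+\ord(\omega),\qquad c_2^\pm(\xi_*)=\int_{\xi_\pm}^{\xi_*}b_2e^{i\Theta/h}+\ord(h^p\omega\beta),
\end{equation}
and that the integral is $\ord(h^p\beta)$. The last bound follows from Lemma \ref{osc}(b), \eqref{model2} and \eqref{sizes}. Lemma \ref{volt} on the arcs (1) then gives \eqref{cstar} with $\xi_*$ replaced by the end point of the arc. This settles the case $E\le0$. If $E>0$, the same lemma shows that the propagator $(m_{ab})$ from $0$ to $\pm\sqrt E$ has $m_{21}=\int_0^{\pm\sqrt E}b_2e^{i\Theta/h}+\ord(h^p\omega\beta)$. Applying its inverse $\left(\begin{smallmatrix}m_{22}&-m_{12}\\-m_{21}&m_{11}\end{smallmatrix}\right)$ to $c^\pm(\pm\sqrt E)$ gives \eqref{cstar}.

The determinant of two solutions of \eqref{model2} is constant, and $\det(c^-,\hat c^-)=1+\ord(h)$ by (a). Evaluating $\det(c^-,c^+)$ at $\xi_*$, we get
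\[
t_{21}=\frac{\det(c^-,c^+)}{\det(c^-,\hat c^-)}=-\int_{\gamma_E}b_2e^{i\Theta/h}+\ord(h^p\omega\beta)=\ord(h^p\beta).
\]
For $z=E$ we have $b_2=ih^p(g^{(p)}+\ord(h))$. Lemmas \ref{osc}(b) and \ref{KI} and \eqref{sizes} complete the proof.
\end{proof}

\subsection{Return to the position variable}

Write $(P-z)w=0$ as $hY'=AY$. The bilinear form
\[
\W(Y,\tilde Y)=w\cdot h\tilde w'-hw'\cdot\tilde w-hr_1(w_1\tilde w_2-w_2\tilde w_1)
\]
is symplectic, and it is constant on pairs of solutions. For arbitrary functions $Y,\tilde Y$ we therefore have
\begin{equation}\label{Wr}
h\frac d{dx}\W(Y,\tilde Y)=\W(hY'-AY,\tilde Y)+\W(Y,h\tilde Y'-A\tilde Y).
\end{equation}
We shall use the following consequence of non-degeneracy.
\begin{equation}\label{lag}
\parbox{0.85\textwidth}{If $|\W(F,Y)|\le a|Y|$ for all $Y$ in a Lagrangian plane, then $F$ is at distance $\ord(a)$ from that plane.}
\end{equation}
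Put $Y^*(x,z)=\overline{Y(\bar x,\bar z)}$. The next proposition is proved in Appendix \ref{AppB}.

\begin{proposition}\label{outer}
Fix a small $d>0$, and let $x_0=-d$.
\begin{enumerate}
\item[(a)] The spaces $\cL$ and $\cD$ are Lagrangian planes, holomorphic in $z$ and continuous in $(z,h)$. One has $\cD^*=\cD$, and $|Y(x)|\le C|Y(d)|$ for $Y\in\cD$ and $x\ge d$.
\item[(b)] There is a basis $w_j^\pm$, holomorphic in $z\in D_E$, with data $F_j^\pm+\ord(h)$ at $x_0$, for which Theorem \ref{conn}(i) holds. It satisfies $(w_j^+)^*=w_j^-$ and $\W(w_j^-,w_j^+)=2i$, and the other pairs are $\W$-orthogonal.
\item[(c)] On a fixed complex neighborhood of $x_0$ there is a holomorphic function $f$ with
\[
|f|\le C|e^{-i\phi_2/h}|,\qquad|hf'-Af|\le Ce^{-c/h}|e^{-i\phi_2/h}|,\qquad f(x_0)=w_2^-(x_0)+\ord(e^{-c/h}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{conn}]
Let $\gamma$ be the polygonal path with vertices $-R+i\varkappa R$, $-R$, $R$, $R+i\varkappa R$. For a solution of $ihv'=Mv$ with $v(0)=\ord(1)$, let $Y_v$ be the Cauchy data of the function
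\[
x\longmapsto(\pi h)^{-1/2}\int_\gamma e^{ix\xi/h}v(\xi)\,d\xi .
\]

\emph{Step 1: $Y_v(x_0)$ is exponentially close to $\cD$.} We have $M=\diag(X_j(\xi,E))+\ord(h)$. Gronwall's lemma shows that $v=\ord(1)$ on $[-R,R]$, and that
\[
|v(\xi+iy)|\le C\exp\Big(\frac1h\int_0^y\max_j\re X_j(\xi+iy',E)\,dy'\Big),\qquad \xi\in[-R,R],\quad 0\le y\le\varkappa R .
\]
On the vertical sides of $\gamma$ we have $\re X_j\le-2c_0$ for some $c_0>0$. Hence
\begin{equation}\label{side}
|e^{ix\xi/h}v|\le C\exp\big(-(\re\xi\,\im x+c_0\im\xi)/h\big)\qquad\text{for }\xi\in\gamma,\ |x|\le c_0 .
\end{equation}
By Proposition \ref{red}(b) there are $x_R\in(0,c_0)$ and $c_1>0$ such that $hY_v'-AY_v=\ord(e^{-c_1/h})$ for $|x|\le x_R$.

Next, $\re X_j(\xi+iy,E)\le C(\delta+y)$ for $\xi\in[-R,R]$. Raise the horizontal side of $\gamma$ to a height $y_0$ with $C(\delta+y_0)\le x_R/2$. This shows that $Y_v(x_R)=\ord(e^{-c_1/h})$, after decreasing $c_1$.

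The constant $c_1$ does not depend on $d$. For $Y\in\cD$, Gronwall's lemma on $[-d,d]$ and Proposition \ref{outer}(a) give $|Y|\le Ce^{C_0d/h}|Y(x_0)|$ on $[x_0,x_R]$, with $C_0$ independent of $d$. Fix $d\le x_R/2$ such that $C_0d\le c_1/2$ and $\xi_2(x_0,0)<R/2$, and take $R_1=\xi_1(x_0,0)/2$. Integrating \eqref{Wr} over $[x_0,x_R]$ and using \eqref{lag}, we obtain
\begin{equation}\label{close}
\operatorname{dist}(Y_v(x_0),\cD)=\ord(e^{-c/h}).
\end{equation}

\emph{Step 2: stationary phase.} One has $-ih\partial_\xi(e^{ix_0\xi/h}v)=(x_0-M)e^{ix_0\xi/h}v$. On $\gamma$, the matrix $x_0-M$ is invertible away from the four points $\pm\xi_j(x_0,E)$. By repeated integration by parts, only neighborhoods of these points contribute to $Y_v(x_0)$ modulo $\ord(h^\infty)$. There we use Proposition \ref{jost}(a). At $\pm\xi_j$ the phase $x_0\xi+\psi_j$ has the critical value $\pm\phi_j(x_0)$ and the second derivative $\pm2\xi_j/V_j'(x_0)$. We apply the stationary phase formula with the real phase at energy $E$, and put the bounded factor due to $z-E$ in the amplitude. For $v=\alpha_1v^++\alpha_2\hat v^+$ this gives
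\begin{equation}\label{stat}
Y_v(x_0)=\sum_j\big(\alpha_jF_j^++(t\alpha)_jF_j^-\big)+\ord(h|\alpha|).
\end{equation}
By \eqref{close} and \eqref{stat}, $\cD$ is a graph $\alpha^-=T\alpha^+$ in the basis $w_j^\pm$, with $T=t+\ord(h)$. This proves (ii) and the estimate of $T_{jj}$. The matrix $T$ is holomorphic because $\cD$ and the basis are, and it is symmetric because $\cD$ is Lagrangian. For real $z$ and $Y\in\cD$ we have $0=\W(\bar Y,Y)=2i(|\alpha^+|^2-|\alpha^-|^2)$, so $T$ is unitary.

\emph{Step 3: the entry $T_{21}$.} Let $\alpha_j^\pm[v]$ be the coordinates of $Y_v(x_0)$ in the basis $w_j^\pm$. We claim that
\begin{equation}\label{pure}
\alpha_2^+[v^+]=\ord(e^{-c/h}),\qquad\alpha_2^-[v^-]=\ord(e^{-c/h}).
\end{equation}
Fix $\xi^\circ$ with $\xi_1(x_0,0)<\xi^\circ<\xi_2(x_0,0)$, and let $x=x_0-i\tau$ with $\tau>0$ small. Replace the part of $\gamma$ after $\xi^\circ$ by the polygon with vertices $\xi^\circ$, $\xi^\circ+iy_1$, $R+iy_1$, $R+i\varkappa R$. For small $y_1$ it lies in $\Omega_+$. On $[\xi^\circ,R]$ the derivative $x_0-X_1$ of $x_0\xi+\psi_1$ is bounded below by a positive constant. Hence, for small $y_1$, Proposition \ref{jost}(a) and \eqref{side} give $|e^{ix_0\xi/h}v^+|\le Ce^{-c\im\xi/h}$ on the polygon. If $\tau R\le cy_1$, it follows that $|e^{ix\xi/h}v^+|\le Ce^{\tau\xi^\circ/h}$ on the whole new contour. Thus
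\[
|Y_{v^+}(x)|\le Ch^{-1/2}e^{\tau\xi^\circ/h},\qquad|f(x)|\le C\exp\big(-\tau(\xi_2(x_0,E)-C\tau)/h\big).
\]
For small fixed $\tau$, the value $\W(f,Y_{v^+})(x)$ is therefore exponentially small. By \eqref{Wr} on the segment from $x$ to $x_0$, so is $\W(f,Y_{v^+})(x_0)$. By Proposition \ref{outer}, the latter equals $2i\alpha_2^+[v^+]+\ord(e^{-c/h})$. This proves the first estimate in \eqref{pure}. The second is proved in the same way, with $f^*$, the point $x_0+i\tau$ and the reflected contour.

We now compute $\alpha_2^-[v^+]$ in two ways. By \eqref{close}, \eqref{stat} and \eqref{pure}, it equals $T_{21}(1+\ord(h))+\ord(e^{-c/h})$. Since $v^+=t_{11}v^-+t_{21}\hat v^-$, it also equals $t_{21}(1+\ord(h))+\ord(e^{-c/h})$. Hence
\[
T_{21}=t_{21}(1+\ord(h))+\ord(e^{-c/h}),
\]
and \eqref{Testp} follows from Proposition \ref{jost}(b).
\end{proof}

\section{Quantization condition and widths}\label{S4}

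\begin{proof}[Proof of Theorem \ref{main}]
We may assume $L\ge2$. By Theorem \ref{conn}, a point $z\in D_E$ is a resonance if and only if
\begin{equation}\label{quant}
-e^{i\cA(z)/h}T_{11}(z)=1 .
\end{equation}
For $E\in\mathfrak B_h(2\delta)$, this means that
\[
\Psi(z):=\frac{\cA(z)-\cA(E)}h-i\log T_{11}(z)\in2\pi\mathbb Z .
\]
We have $\Psi(E)=\ord(\omega)$. By Cauchy's inequality, $h\Psi'(z)=\cA'(E)+\ord(\omega)$ for $|z-E|\le h$. Hence $\Psi$ has exactly one zero $z_h(E)$ in this disc, and \eqref{loc} holds. It is the only resonance in a disc $|z-E|\le ch$. The map $z_h$ is injective because the points of $\mathfrak B_h$ are at distance $\asymp h$ from each other.

Conversely, let $z$ be a resonance in $[-\delta,\delta]+i[-Lh,Lh]$. Then \eqref{quant}, applied in $D_{\re z}$, shows that $z$ is at distance $o(h)$ from some $E\in\mathfrak B_h(2\delta)$. So $z=z_h(E)$.

Let $E'=\re z_h(E)$. Unitarity of $T(E')$ and the bound $|T_{21}|^2=\ord(\omega)$ give
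\begin{equation}\label{half}
\im\Psi(E')=-\tfrac12\log\big(1-|T_{21}(E')|^2\big)=\tfrac12|T_{21}(E')|^2(1+\ord(\omega)).
\end{equation}
Integrating $\Psi'$ along the vertical segment from $E'$ to $z_h(E)$, we get
\[
0=\im\Psi(E')+h^{-1}\big(\cA'(E)+\ord(\omega)\big)\im z_h(E).
\]
Finally, \eqref{Testp}, \eqref{loc} and Cauchy's inequality give $T_{21}(E')=T_{21}(E)+\ord(h^p\omega\beta)$. Altogether,
\begin{equation}\label{widthp}
\im z_h(E)=-\frac{h^{1+2p}}{2\cA'(E)}\Big(\big|\cK[g^{(p)}]\big|+\ord(\omega\beta)\Big)^2,\qquad\cK[g^{(p)}]=\ord(\beta).
\end{equation}
For $p=0$ this is \eqref{width}, since $\cK[g]$ is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deg}]
Here $g^{(0)}$ is divisible by $(\xi^2-z)^n$, so the procedure following \eqref{model} can be started. If it never stops, then \eqref{widthp} holds for every $p$, which gives (i). Otherwise it stops at some $p\ge1$, with $g^{(p)}=(\xi^2-z)^k\tilde g$, $k\le n-1$ and $\tilde g(\xi,\xi^2)\not\equiv0$. Then \eqref{widthp} is the formula in (ii). The last assertion follows from \eqref{saddle} below, because $\tilde g(i\sqrt{|E|},E)$ has finitely many zeros in $[-\delta,0)$.
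\end{proof}

\section{Asymptotics in smaller ranges}\label{S5}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Lemma \ref{nf}, we have $\xi=\nu\eta(1+\ord(|\eta|^2+|z|))$ and $\Lambda(E)=E/\nu^2+\ord(E^2)$. Hence $a_0(0)=\nu r_0(0)/v_0$ and $a_1(0)=-\nu^2r_1(0)/v_0$. For bounded $\lambda$, \eqref{K} gives
\begin{equation}\label{Kwin}
\cK=h^{\frac1{2n+1}}\kappa_0(\lambda)+h^{\frac2{2n+1}}\kappa_1(\lambda)+\ord(h^{\frac3{2n+1}}).
\end{equation}
Since $\omega\beta=\ord(h^{3/(2n+1)})$, the corollary follows from \eqref{width}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Here $\mu\asymp m$. Consider any holomorphic amplitude $(\xi^2-z)^k\tilde g$, and compute the integral of Lemma \ref{KI} in the variable $u=\xi^2-E$. The path $\gamma_E$ comes in along $\arg u=-\chi$ and leaves along $\arg u=\chi$. Near $u=0$,
\[
d\xi=\frac{du}{2im}\big(1+\ord(u/m^2)\big),\qquad i\Theta=-S+\frac{qu^{n+1}}{2(n+1)m}\big(1+\ord(u/m^2)\big).
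\]
In the variable $u/m^2$ this is a Laplace integral with large parameter $m^{2n+1}/h\asymp(\mu/\ve)^{n+1}$. The required decay along the path is given by \eqref{mono}. In the leading term we rotate the two rays to $\arg u=\pm\pi/(n+1)$. With $\tilde g_0=\tilde g(im,E)$, we obtain
\begin{equation}\label{saddle}
\cK[(\xi^2-z)^k\tilde g]=\frac{v_0^{k+1}C_{n,k}}m\,(mh)^{\frac{k+1}{n+1}}e^{-S/h}\Big(\tilde g_0+\ord\big(|\tilde g_0|\ve/\mu+\ve\big)\Big).
\end{equation}
The factor in front of the bracket is $\asymp\beta$.

For the amplitude $g$ of \eqref{Theta}, we have $\tilde g_0=(-1)^kv_0^{-k-1}(r_0^{[k]}+mr_1^{[k]})$. Here we used that $V_1'(0)=v_0$ if $k\ge1$, since then $n\ge2$. By hypothesis $r_0^{[k]}$ and $r_1^{[k]}$ do not both vanish, so $|\tilde g_0|\ge cm$ for small $m$. Therefore $\omega\le\ve\le C|\tilde g_0|\ve/\mu$, and the corollary follows from \eqref{width}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{emb}]
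Let $z=E=\lambda h^{2/(2n+1)}$ with $\lambda\in[\lambda_1,\lambda_2]$, and put $\vartheta=\cA(E)/2h-\pi/2$. At $x_0$, introduce the real vectors $G_j=F_j^++F_j^-$ and $H_j=i(F_j^+-F_j^-)$. They satisfy $\W(G_j,H_j)=-4$, and the other pairs are $\W$-orthogonal up to $\ord(h)$.

The plane $\cD$ is real, and it contains the vectors $w_j^++\sum_lT_{lj}w_l^-$. Taking real parts and using \eqref{Test}, we see that it contains a unique vector $Y_j\in G_j+\operatorname{span}(H_1,H_2)$, and that
\[
Y_j=G_j+\tfrac12\cK H_{3-j}+\ord(\omega).
\]
The vectors $Y_1,Y_2$ are real and continuous in $(E,h)$. So is the solution $\ell$ of Lemma \ref{left}, whose data at $x_0$ are $\cos\vartheta\,G_1+\sin\vartheta\,H_1+\ord(h)$. By \eqref{Kwin},
\[
\W(\ell,Y_1)=4\sin\vartheta+o(1),\qquad h^{-\frac1{2n+1}}\W(\ell,Y_2)=-2\kappa_0(\lambda)\cos\vartheta+o(1).
\]
For fixed $\lambda$ and small $h$, $\vartheta$ is a strictly decreasing function of $h$. For large $N$ we may therefore use $(\lambda,\vartheta)\in[\lambda_1,\lambda_2]\times[N\pi-1,N\pi+1]$ as parameters. The first function has opposite signs on the sides $\vartheta=N\pi\pm1$, and the second has opposite signs on the other two sides. By the Poincar\'e--Miranda theorem they have a common zero. At this zero $\ell\in\cD$, since $\cD$ is Lagrangian. Then $\ell$ decays exponentially at both ends of $\R$, so $E$ is an eigenvalue. It is embedded because the limit of $V_2$ at $-\infty$ is negative.
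\end{proof}

\appendix

\section{Generalized Airy functions}\label{AppA}

Integration along the two rays gives
\begin{equation}\label{A0}
A_{n,j}(0)=\frac1\pi(2n+1)^{\frac{j+1}{2n+1}-1}\,\Gamma\Big(\frac{j+1}{2n+1}\Big)\cos\frac{j\pi+(j+1)\chi}2 .
\end{equation}
Put $\Phi(\eta,\Lambda)=\int_0^\eta(\tau^2-\Lambda)^nd\tau$. For $n=1$, the next lemma is the change of variable of Chester, Friedman and Ursell \cite{CFU}.

\begin{lemma}\label{nf}
Let $\Lambda(z)=z\Upsilon(z)^2$, where $\Upsilon$ is real-analytic and defined by
\[
\Upsilon(z)^{2n+1}=\int_0^1Q(z(s^2-1))(1-s^2)^nds\Big/\int_0^1(1-s^2)^nds .
\]
There is a real-analytic function $\eta(\xi,z)=\nu^{-1}\xi(1+\ord(|\xi|^2+|z|))$, odd in $\xi$, such that $\Theta(\xi,z)=\Phi(\eta,\Lambda(z))$ near $(0,0)$. The quotient $(\eta^2-\Lambda)/(\xi^2-z)$ is holomorphic and does not vanish.
\end{lemma}

\begin{proof}
Put $u=\xi^2-z$. By the choice of $\Upsilon$, the function $\Theta(\xi,z)-\Phi(\Upsilon\xi,\Lambda)$ vanishes on the smooth curve $u=0$. Its $\xi$-derivative is divisible by $u^n$. Hence it equals $u^{n+1}H$, with $H$ holomorphic and odd in $\xi$. For $\eta=\Upsilon\xi+uy$, the equation $\Theta=\Phi(\eta,\Lambda)$ becomes
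\[
y\int_0^1\big(\Upsilon^2+2s\Upsilon\xi y+s^2uy^2\big)^nds=H .
\]
The implicit function theorem gives a unique small holomorphic solution $y(\xi,z)$. By uniqueness it is real and odd in $\xi$. Finally $\Upsilon(0)=1/\nu$, and $\eta^2-\Lambda=u(\Upsilon^2+2\Upsilon\xi y+uy^2)$.
\end{proof}

For the function $g$ of \eqref{Theta} one has $g(-\bar\xi,\bar z)=\overline{g(\xi,z)}$. The coefficients $a_j$ in \eqref{aj} are therefore real for real $z$.

\begin{lemma}\label{KI}
For every holomorphic $g$,
\[
\int_{\gamma_E}g(\xi,E)e^{i\Theta(\xi,E)/h}d\xi=\cK[g](E,h)+\ord(h\ve e^{-S/h}).
\]
\end{lemma}

\begin{proof}
By \eqref{aj}, we have $g\,d\xi=\sum_ja_j(i\eta)^jd\eta+b\,d\Theta$ with $b$ holomorphic. In the last term we integrate by parts. The boundary terms are $\ord(e^{-c/h})$ by \eqref{mono}, and the remaining integral is $\ord(h\ve e^{-S/h})$ by Lemma \ref{osc}(b). In the other terms we extend the path $\eta(\gamma_E)$ radially to infinity. The added rays have arguments close to $\chi/2$ and $\pi-\chi/2$, so $\im\Phi\ge c|\eta|^{2n+1}$ on them, and they contribute $\ord(e^{-c/h})$. The scaling $\eta\mapsto h^{1/(2n+1)}\eta$ gives \eqref{K}.
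\end{proof}

\section{Solutions away from the crossing point}\label{AppB}

We prove Proposition \ref{outer}. Up to $\ord(h)$, the matrix $A$ is the direct sum of two $2\times2$ blocks, with eigenvalues $\pm\sqrt{V_j-z}$. Where $V_j-z$ stays away from $0$, the blocks can be diagonalized with an error $\ord(h)$.

We use the following standard fact. Consider $hY'=(\diag(\Lambda_1,\Lambda_2)+\ord(h))Y$ on $t\ge0$, with diagonal matrices satisfying $\re\Lambda_1\le-2c$ and $\re\Lambda_2\ge-c/2$. Then the solutions that are $\ord(e^{-ct/h})$ form a graph $Y_2(0)=\ord(h)Y_1(0)$, and they satisfy $|Y(t)|\le C|Y(0)|e^{-ct/h}$. If $\re\Lambda_2\ge2c$, they are all the $L^2$ solutions. Indeed, integrate the equation for $Y_1$ from $0$ and that for $Y_2$ from $\infty$. The resulting integral operator has norm $\ord(h)$ on $e^{-ct/h}L^\infty$, and also on $L^2$ in the second case. This construction preserves holomorphic and continuous dependence on parameters.

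Take $x_L<b_0$ so negative that, on the ray $x_L-e^{i\theta}\R_+$, the potentials differ from their limits by much less than $\theta$. By Gronwall's lemma, square integrability of a solution on a ray is unaffected by translating the ray. For small $\theta$, solutions that decay exponentially along $\R_\pm$, at a rate independent of $\theta$, also decay along $e^{i\theta}\R_\pm$.

We apply the above fact on $[d,\infty)$, far out on $e^{i\theta}\R_+$, and on $x_L-e^{i\theta}\R_+$. It shows that $\cD$ is the plane of solutions decaying on $\R_+$, and that $\cL$ is a plane. Both are Lagrangian, since $\W$ is constant and tends to $0$. This proves Proposition \ref{outer}(a). Applied on $(-\infty,x_L]$, the same fact gives a line of solutions decaying exponentially on $\R_-$. This line is invariant under $*$ and is contained in $\cL$.

\begin{lemma}\label{left}
Put $\vartheta=\cA(z)/2h-\pi/2$. The above line is spanned by a solution $\ell=\ell^*$, holomorphic in $z$ and continuous in $(z,h)$, with
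\[
\ell(x_0)=e^{i\vartheta}F_1^++e^{-i\vartheta}F_1^-+\ord(h).
\]
Moreover, every $Y\in\cL$ satisfies $|Y(x_L)|+\int_{x_L}^{x_0}|Y|\,dx\le C|Y(x_0)|$.
\end{lemma}

\begin{proof}
On $[x_L,x_0]$ the function $\Delta=V_1-V_2$ is positive. For a solution $w$, put
\[
\tilde w_1=w_1+h\Delta^{-1}Uw_2,\qquad\tilde w_2=w_2-h\Delta^{-1}U^*w_1 .
\]
By the equation, $(h\partial_x)^lw=\ord(|Y|)$ for every $l$. The terms of order $h$ cancel in $(P_j-z)\tilde w_j$, so $(P_j-z)\tilde w_j=\ord(h^2|Y|)$.

Let $\zeta(x,z)$ be the Langer variable of the turning point near $b_0$. It is analytic, with $\zeta\zeta'^2=V_1-z$, and $\zeta'<0$ for real $z$. Set
\[
u_A=2\sqrt\pi\,h^{-1/6}(-\zeta')^{-1/2}\Ai(h^{-2/3}\zeta),
\]
and define $u_B$ in the same way with $\Bi$. These two functions solve an equation $(P_1-z+\ord(h^2))u=0$, and $h(u_Au_B'-u_A'u_B)=-4$. Put $\varpi=(|\zeta(x,E)|+h^{2/3})^{-1/4}$ and $s=\frac23\max(\zeta(x,E),0)^{3/2}$. By the standard bounds on Airy functions \cite[Chapter 11]{Ol}, the Cauchy data of $u_A$ and $u_B$ are $\ord(\varpi e^{-s/h})$ and $\ord(\varpi e^{s/h})$. The function $s$ is non-increasing, $\varpi\ge c$, and $\int\varpi^2dx=\ord(1)$.

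Let $a,b$ be the coefficients of the Cauchy data of $\tilde w_1$ on those of $u_A,u_B$. Let $\mathsf p\in\C^2$ be the coefficients of the data of $\tilde w_2$ on those of $\xi_2^{-1/2}e^{\pm i\phi_2/h}$. Variation of constants gives
\begin{gather*}
|a'|\le Ch\varpi e^{s/h}|Y|,\qquad|b'|\le Ch\varpi e^{-s/h}|Y|,\qquad|\mathsf p'|\le Ch|Y|,\\
|Y|\le C\varpi\big(|a|e^{-s/h}+|b|e^{s/h}+|\mathsf p|\big).
\end{gather*}

Normalize $\ell$ by $a(x_L)=1$. By the graph property, $be^{2s/h}$ and $\mathsf pe^{s/h}$ are $\ord(h)$ at $x_L$. Put $K=\sup\varpi^{-1}e^{s/h}|Y|$. Integrating from $x_L$, we find that $a-1$, $be^{2s/h}$ and $\mathsf pe^{s/h}$ are $\ord(h(1+K))$. Hence $K=\ord(1)$, and $\ell(x_0)$ equals the data of $u_Ae_1$ up to $\ord(h)$. The asymptotics of $\Ai$ at $-\infty$ give the stated formula.

For $Y\in\cL$, put $K=\sup\varpi^{-1}|Y|$. By the graph property, $be^{s/h}=\ord(hK)$ at $x_L$. Integrating $b$ from $x_L$, and $a,\mathsf p$ from $x_0$, gives $K\le C|Y(x_0)|+ChK$. This proves the last assertion.
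\end{proof}

Let $\Gamma_L$ be the arc formed by $x_L-e^{i\theta}[0,1]$ and $[x_L,x_0]$. The next lemma uses Neishtadt's iteration \cite{Ne}.

\begin{lemma}\label{wkb}
On a fixed neighborhood of $\Gamma_L$ there is a function $f$, holomorphic in $x$ and $z$, which satisfies the two inequalities of Proposition \ref{outer}(c) and $f(x_0)=F_2^-+\ord(h)$.
\end{lemma}

\begin{proof}
Near $\Gamma_L$ we have $V_1\ne V_2$ and $V_2\neq z$, so $\lambda_0=-i\xi_2$ is a simple eigenvalue of the principal part of $A$. In a suitable holomorphic frame, the matrix of the system is $\diag(\lambda_0,A_1)+h(B_{ab})_{a,b=1,2}$, with $A_1-\lambda_0$ invertible and $B_{ab}$ bounded. The function
\[
\exp\Big(\int_{x_0}^x\big(\lambda_0/h+B_{11}+B_{12}y\big)\,dx\Big)\,(1,y),\qquad y(x)\in\C^3,
\]
is a solution if and only if
\[
y=\mathcal G(y):=h(A_1-\lambda_0)^{-1}\big(y'-B_{21}-(B_{22}-B_{11})y+(B_{12}y)y\big).
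\]
Start from $y_0=0$ and set $y_{j+1}=\mathcal G(y_j)$, shrinking the neighborhood by $Kh$ at each step. By Cauchy's inequality, $\sup|y_{j+1}-y_j|\le C(K^{-1}+h)\sup|y_j-y_{j-1}|$ as long as the iterates are bounded by $1$. For large $K$ the factor is at most $1/2$, so all the iterates are $\ord(h)$. After $\lfloor c/h\rfloor$ steps a fixed neighborhood remains, and on it $y-\mathcal G(y)=\ord(2^{-c/h})$. A constant factor gives the normalization at $x_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{outer}(b) and (c)]
The function $e^{-i\phi_2/h}$ is bounded on $\Gamma_L$. By Lemma \ref{left} and the decay along the ray, every $Y\in\cL$ is $\ord(e^{-c/h}|Y(x_0)|)$ at the far end of $\Gamma_L$, and $\int_{\Gamma_L}|Y|\le C|Y(x_0)|$. Then \eqref{Wr} and \eqref{lag} show that $f(x_0)$ is at distance $\ord(e^{-c/h})$ from $\cL$. In particular, $\cL$ is $\ord(h)$-close to $\operatorname{span}(\ell(x_0),F_2^-)$, and it is uniformly transversal to $\operatorname{span}(F_1^+,F_2^+)$.

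Let $w_2^-$ be the projection of $f(x_0)$ onto $\cL$ along the latter plane, and put $w_2^+=(w_2^-)^*$. The solution $\ell$ is $\W$-orthogonal to $w_2^-$ because $\cL$ is Lagrangian, and to $w_2^+$ because $\ell=\ell^*$. Project $-i(e^{i\vartheta}F_1^+-e^{-i\vartheta}F_1^-)$ onto the $\W$-orthogonal complement of $\operatorname{span}(w_2^+,w_2^-)$. This changes it by $\ord(h)$ and gives a solution $\ell_1=\ell_1^*$. Set
\[
w_1^\pm=\tfrac12e^{\mp i\vartheta}(\ell\pm i\ell_1).
\]
Then $w_j^\pm(x_0)=F_j^\pm+\ord(h)$ and $(w_j^+)^*=w_j^-$. The plane $\cL$ is spanned by $w_2^-$ and $\ell=e^{i\vartheta}w_1^++e^{-i\vartheta}w_1^-$. Since $e^{2i\vartheta}=-e^{i\cA(z)/h}$, this is Theorem \ref{conn}(i).

Finally, $\W(w_j^-,w_j^+)/2i=1+\ord(h)$ is invariant under $*$. We divide $w_j^+$ and $w_j^-$ by its square root, and for $j=2$ we do the same with $f$. All the properties in (b) and (c) then hold.
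\end{proof}

\end{document}
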